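\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\OO{{\mathcal O}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\vir{{\mathrm{vir}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hecke modifications on the Quot scheme]{Hecke modifications on the Quot scheme and the Vafa-Intriligator formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Vafa-Intriligator formula for the virtual class of the Quot scheme of a curve, in every genus and degree. Hecke modifications at a moving point force a generating polynomial of intersection numbers to be divisible by a product of linear forms of the same total degree. The remaining constant is read off at one point of the Grassmannian. No localization theorem and no degeneration of the curve are used.
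\end{abstract}

\maketitle

\section{Introduction}

We derive the Vafa-Intriligator formula by comparing Quot schemes of consecutive degrees.

Let $C$ be a smooth connected complex projective curve of genus $g$, and fix $1\leq r\leq N$. Denote by $Q_d$ the Quot scheme of subsheaves $E\subset \OO^N$ of rank $r$ and degree $-d$; it is empty for $d<0$. In the universal sequence
$$0\to \E\to \OO^N\to \F\to 0\quad\text{on } Q_d\times C,$$
the sheaf $\E$ is locally free. Although $Q_d$ may be singular and have components of excess dimension, it carries a virtual class $[Q_d]^{\vir}$ of dimension
$$e=Nd-r(N-r)(g-1).$$
Fix a point $p\in C$ and put $a_i=c_i(\E_p^{\vee})$, where $\E_p=\E|_{Q_d\times\{p\}}$. Any polynomial $P(a)=P(a_1,\ldots,a_r)$ is a symmetric polynomial $R(z_1,\ldots,z_r)$ in the Chern roots of $\E_p^{\vee}$. Our aim is the following theorem of Marian and Oprea \cite[Theorem 3]{MO}.

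\begin{theorem}\label{vi}
If $P$ is weighted homogeneous of degree $e$, where $\deg a_i=i$, then
$$\int_{[Q_d]^{\vir}}P(a)=u\cdot\sum_{\{\lambda_1,\ldots,\lambda_r\}}R(\lambda_1,\ldots,\lambda_r)\,J(\lambda_1,\ldots,\lambda_r)^{g-1}.$$
The sum runs over the $r$-element sets of $N^{\text{th}}$ roots of unity, and
$$u=(-1)^{(g-1)\binom r2+d(r-1)},\qquad J=\frac{N^r}{\lambda_1\cdots\lambda_r\prod_{i<j}(\lambda_i-\lambda_j)^2}.$$
\end{theorem}

The formula comes from physics \cite{V}, \cite{I}. As a count of maps to the Grassmannian $G(r,N)$, it was studied on the Quot scheme in \cite{BDW}, \cite{B}, and proved in \cite{ST} using quantum cohomology and a degeneration of the curve. The proof of Theorem \ref{vi} in \cite{MO} rests on the virtual localization theorem. The fixed loci are products of symmetric powers of $C$. One finds their normal bundles by Grothendieck-Riemann-Roch, integrates the resulting theta classes, and sums over all splittings of the degree. Later localization arguments, such as \cite{OP} and \cite{OSX}, shorten the summation by Lagrange-B\"urmann inversion. There are also approaches by abelianization in genus zero \cite{O}, and by wall-crossing when $r=1$ \cite{Ra}.

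The proof given here involves none of these steps. We work equivariantly for $G=GL(V)$, where $V=\CC^N$ and $\OO^N=V\otimes\OO$. Integrals then take values in $H^{\star}_G=\CC[c_1,\ldots,c_N]$, with $c_j=c_j(V)$. We introduce a variable $q$ and factor
\begin{equation}\label{roots}
\chi(t)-q=\prod_{j=1}^N(t-x_j),\qquad\text{where }\ \chi(t)=t^N+c_1t^{N-1}+\cdots+c_N.
\end{equation}
This identifies $H^{\star}_G[q]$ with the polynomials symmetric in the $x_j$ inside the graded polynomial ring
$$\Lambda=\CC[x_1,\ldots,x_N,q],\qquad \deg x_j=1,\quad \deg q=N.$$
All degrees are treated at once by the $\Lambda$-linear bracket
\begin{equation}\label{bracket}
\langle\alpha\rangle=\sum_{d\geq 0}(\epsilon q)^d\int_{[Q_d]^{\vir}}\alpha\ \in\Lambda,\qquad \epsilon=(-1)^{r-1}.
\end{equation}
The sum is finite for dimension reasons. For an $r$-element subset $I\subset\{1,\ldots,N\}$, set
$$x_I=(x_i)_{i\in I},\qquad \Delta_I=\prod_{i\in I,\ j\notin I}(x_i-x_j).$$

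\begin{theorem}\label{eqvi}
For every polynomial $P$, we have $\displaystyle\langle P(a)\rangle=\sum_I R(x_I)\,\Delta_I^{g-1}$.
\end{theorem}

Theorem \ref{vi} is the case $\chi(t)=t^N$, $q=1$. The equivariant statement was obtained by localization in \cite[Section 1.2]{OSX}. Its advantage for us is that the $x_j$ and $q$ are independent variables, so that we can argue by divisibility. A Hecke modification at a fixed point of $C$ shows that $\langle P(a)\rangle=\sum_I R(x_I)\,h_I/\Delta_I$, for polynomials $h_I\in\Lambda$ of degree $gr(N-r)$. Moving the point around a loop on each of the $g$ handles shows that $\Delta_I^g$ divides $h_I$. The quotient is a constant, and setting $q=0$ shows that it is $1$.

This divisibility argument appears to be new, but its ingredients have a history. The Hecke correspondence between Quot schemes is standard. It is the basis of the work of Marian and Negu\c t \cite{MN} for $r=N$, and Jindal and Lim \cite{JL} let it act on virtual classes in all ranks. Closest to Section \ref{relsec} is the paper of Lim and Oprea \cite{LO}, who follow the odd tautological classes through the correspondence to find relations for $r=N$. Our first relation, \eqref{rel1}, is the familiar presentation of the equivariant quantum cohomology of $G(r,N)$, see \cite{W}, \cite{ST}, \cite{K}; it is also akin to the Whittaker property of fundamental classes in \cite{Br}. The idea that the odd variables of each handle contribute a Jacobian factor is found in the physical derivations \cite{V}, \cite{W}.

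Section 2 gives a direct construction of the virtual class. Section 3 contains the geometric input, namely two relations satisfied by the bracket. Both theorems are deduced from these relations in Section 4. In Section 5 we recover, as a by-product, the formula of \cite{MO} for odd classes. We do not treat the integrals of $f$ classes which are also considered in \cite{MO}.

\section{The virtual class of the Quot scheme}

We present $Q_d$ as the zero scheme of a section of a vector bundle on a smooth scheme, in the spirit of \cite[Remark 1]{MO}. We write $\eta$ for any projection along $C$.

Put $m=2g$ and $W=V\otimes\OO(mp)$. In the Quot scheme of subsheaves $E\subset W$ of rank $r$ and degree $-d$, let $U_d$ be the open subscheme where $\Ext^1(E,W)=0$. Since $\Ext^2$ vanishes on a curve, this condition passes from a sheaf to its subsheaves. It holds for $\OO^N$, so $Q_d\subset U_d$. It also implies $\Ext^1(E,W/E)=0$. Hence $U_d$ is smooth, with tangent bundle $\eta_{\star}(\E^{\vee}\otimes W/\E)$ of rank $e+mrN$.

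The composition $\E\to W\to W/\OO^N$ is an invariant section $\sigma$ of the rank $mrN$ bundle
$$\M=\eta_{\star}\left(\E^{\vee}\otimes (W/\OO^N)\right)\quad\text{on } U_d,$$
and its zero scheme is $Q_d$. For any $X\to U_d$, intersection with the zero section of $\M$ gives the refined Gysin map
$$\sigma^!:A_{\star}(X)\to A_{\star-mrN}(X\times_{U_d}Q_d).$$
This map depends only on the pullback of $(\M,\sigma)$ to $X$. It commutes with proper pushforward, flat pullback and Chern classes \cite[Theorem 6.2, Proposition 6.3]{F}. We define
$$[Q_d]^{\vir}=\sigma^![U_d].$$

This is the usual virtual class. Indeed, the sequence $0\to\F\to W/\E\to W/\OO^N\to 0$ on $Q_d\times C$ gives
\begin{equation}\label{tvir}
(TU_d-\M)|_{Q_d}=R\eta_{\star}(\E^{\vee}\otimes\F)=:T^{\vir}
\end{equation}
in equivariant $K$-theory, and $T^{\vir}$ is the virtual tangent class of the obstruction theory in \cite{MO}. Siebert's formula \cite[Theorem 4.6]{S} states that a perfect obstruction theory with tangent class $T$ of rank $e$, on a projective scheme $X$ embedded in a smooth scheme $U$, has virtual class
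$$\left\{c(TU-T)\cap s(X,U)\right\}_e.$$
(The Li-Tian and Behrend-Fantechi constructions give the same class \cite{KKP}.) In our case this is $\{c(\M)\cap s(Q_d,U_d)\}_e$, which equals $\sigma^![U_d]$ by \cite[Proposition 6.1(a)]{F}. Obstruction theories play no further role.

The definition is $G$-equivariant, and from now on all classes are equivariant. As usual, this means that we work on the associated bundles over large Grassmannians approximating $BG$, see \cite{EG}.

We will need the virtual class explicitly only for $d=0$. If $E\subset\OO^N$ has degree $0$, some coordinate projection $E\to\OO^r$ is injective, hence an isomorphism. So $E=V'\otimes\OO$ for a subspace $V'\subset V$, and the tangent space of $Q_0$ at $E$ is $\Hom(V',V/V')$. Thus $Q_0=G(r,N)$ as a scheme, and $T^{\vir}=(1-g)\,TQ_0$. By \eqref{tvir}, the excess bundle $\M/N_{Q_0/U_0}$ has class $g\cdot TQ_0$. Therefore
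\begin{equation}\label{degzero}
[Q_0]^{\vir}=c_{\mathrm{top}}(TG(r,N))^g\cap[G(r,N)].
\end{equation}

\section{Hecke modifications}

For a vector bundle $\mathcal V$ of rank $n$, write $\chi_{\mathcal V}(t)=\sum_j c_j(\mathcal V)\,t^{n-j}$. On $Q_d\times C$, we divide $\chi(t)$ by the monic polynomial $A(t)=\chi_{\E}(t)$:
\begin{equation}\label{division}
\chi(t)=A(t)B(t)+S(t),\qquad \deg_t S<r.
\end{equation}
The coefficients of $B$ and $S$ are polynomials in the $c_i(\E)$ and the $c_j$, and these polynomials do not depend on $d$. We show that multiplying by the remainder $S$ has the effect of lowering $d$ by one.

\subsection{The correspondence}
Let $C^{\circ}=C\setminus\{p\}$ and $v_d=[Q_d]^{\vir}\times[C^{\circ}]$. Consider
$$Z=\left\{(E\subset E'\subset\OO^N,\ y)\ :\ E'\in Q_{d-1},\ y\in C^{\circ},\ E'/E\cong\CC_y\right\},$$
with its two projections
$$Q_d\times C^{\circ}\ \stackrel{\pi}{\longleftarrow}\ Z\ \stackrel{\rho}{\longrightarrow}\ Q_{d-1}\times C^{\circ}.$$
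The subsheaf $E\subset E'$ is determined by its image $H$ in the fiber $E'_y$. Thus $\rho$ is the $\PP^{r-1}$-bundle of hyperplanes $H\subset E'_y$, and we give $Z$ this scheme structure.

To describe $Z$ from the other side, let $\PP\to Q_d\times C^{\circ}$ be the bundle of lines $L\subset E_y$. We denote its projection by $\pi$ as well. Lines $L\subset E_y$ correspond to locally free sheaves $E'\supset E$ with $E'/E\cong\CC_y$: the sheaf $E'\subset E(y)$ consists of the sections whose polar part lies in $L$. The inclusion $E\to\OO^N$ extends to $E'$ exactly when $L\to V$ is zero, and the extension is then injective. These constructions work over any base, with the graph of $y$ in place of the point $y$. Hence $Z\subset\PP$ is the zero scheme of the natural section of $L^{\vee}\otimes V$. On $Z$ we have $\E_y/L=H$.

\begin{lemma}\label{hecke}
There is a class $\xi\in A^G_{\star}(Z)[t]$ such that
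$$\pi_{\star}\xi=S(t)\cap v_d,\qquad \rho_{\star}\xi=\epsilon\, v_{d-1}.$$
\end{lemma}

{\it Proof.} Let $\zeta=c_1(L^{\vee})$, so that $c_N(L^{\vee}\otimes V)=\chi(\zeta)$, and let $\iota:Z\to\PP$ be the inclusion. We first check that
\begin{equation}\label{compat}
\iota_{\star}\rho^{\star}v_{d-1}=\chi(\zeta)\cap\pi^{\star}v_d.
\end{equation}
Repeat the two constructions for subsheaves of $W$, which coincides with $\OO^N$ over $C^{\circ}$. We obtain $\PP^{r-1}$-bundles
$$\widetilde\PP\to U_d\times C^{\circ},\qquad \widetilde Z\to U_{d-1}\times C^{\circ}.$$
Both are smooth, and $\dim\widetilde\PP-\dim\widetilde Z=N$. Let $Y\subset\widetilde\PP$ be the zero scheme of $L\to V$. Since $E'\in U_{d-1}$ implies $E\in U_d$, the scheme $\widetilde Z$ is the open part of $Y$ where $E'\in U_{d-1}$. The closed set $Y\setminus\widetilde Z$ does not meet $\PP$, because $Y\cap\PP=Z$, and we remove it from $\widetilde\PP$. Now $\widetilde Z$ is a zero scheme of the expected codimension, so
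$$[\widetilde Z]=\chi(\zeta)\cap[\widetilde\PP].$$
Apply $\sigma^!$. The right side becomes $\chi(\zeta)\cap\pi^{\star}v_d$. On $\widetilde Z$, the sheaves $\E$ and $\E'$ coincide near $p$, so the pullbacks of $(\M,\sigma)$ from $U_d$ and from $U_{d-1}$ are the same. The left side therefore becomes $\iota_{\star}\rho^{\star}v_{d-1}$, which proves \eqref{compat}.

Now put $K(t)=\chi_{\E_y/L}(t)$ on $\PP$, so that $A(t)=(t-\zeta)K(t)$, and define
$$\xi=K(t)\cap\rho^{\star}v_{d-1}.$$
When $K(t)$ is integrated along a $\PP^{r-1}$-bundle, only the top Chern class of $\E_y/L$ survives. On the fibers of $\pi:\PP\to Q_d\times C^{\circ}$, this bundle is the tautological quotient, with top Chern number $1$. On the fibers of $\rho$, it is the tautological hyperplane $H$, with top Chern number $(-1)^{r-1}$. Thus $\pi_{\star}K(t)=1$ and $\rho_{\star}\xi=\epsilon\,v_{d-1}$. Moreover,
$$\chi(t)-\pi_{\star}\big(\chi(\zeta)K(t)\big)=\pi_{\star}\big((\chi(t)-\chi(\zeta))K(t)\big)=A(t)\cdot\pi_{\star}\left(\frac{\chi(t)-\chi(\zeta)}{t-\zeta}\right).$$
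Since $\pi_{\star}(\chi(\zeta)K(t))$ has degree less than $r$ in $t$, it is the remainder $S(t)$. By \eqref{compat}, we conclude that $\pi_{\star}\xi=S(t)\cap v_d$. \qed

\subsection{Two relations}\label{relsec}
Choose a standard system of embedded circles $\gamma_1,\ldots,\gamma_{2g}$ in $C^{\circ}$: the circles $\gamma_k$ and $\gamma_{k+g}$ cross once, and all other pairs are disjoint. Orient them so that the dual basis $\delta_1,\ldots,\delta_{2g}$ of $H^1(C)$ satisfies $\int_C\delta_k\delta_{k+g}=1$. On $Q_d\times C^{\circ}$, where all products $\delta_k\delta_l$ vanish, we write
$$c_i(\E^{\vee})=a_i+\sum_{k=1}^{2g}b_i^k\,\delta_k,\qquad A=A_0+\sum_{k=1}^{2g}A_k\,\delta_k,$$
and similarly for $B$ and $S$. Thus
\begin{equation}\label{Ak}
A_0(t)=\prod_{l=1}^r(t-z_l),\qquad A_k(t)=\sum_{l=1}^r(-1)^l\,b_l^k\,t^{r-l}.
\end{equation}
The components of \eqref{division} are
\begin{equation}\label{components}
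A_0B_0+S_0=\chi,\qquad A_kB_0+A_0B_k+S_k=0.
\end{equation}
All of these components are polynomials in the $a$ and $b$ classes over $H^{\star}_G[t]$. The bracket \eqref{bracket} makes sense for any polynomial $\alpha$ in the $a$ and $b$ classes with coefficients in $\Lambda$. For $1\leq k\leq g$, we say that $\alpha$ {\it avoids the $k^{\text{th}}$ handle} if it is even and involves none of the classes $b_i^k$, $b_i^{k+g}$.

\begin{lemma}\label{relations}
For every $\alpha$,
\begin{equation}\label{rel1}
\langle S_0(t)\,\alpha\rangle=q\,\langle\alpha\rangle.
\end{equation}
If $\alpha$ avoids the $k^{\text{th}}$ handle, then also
\begin{equation}\label{rel2}
\langle S_k(t)\,b_1^{k+g}\,\alpha\rangle=q\,\langle\alpha\rangle.
\end{equation}
\end{lemma}

{\it Proof.} We may assume that $\alpha$ is a monomial in the $a$ and $b$ classes. Let $\Omega\subset C^{\circ}$ be an open disc or annulus, and let $Z_{\Omega}$ be the part of $Z$ where $y\in\Omega$; it is proper over $\Omega$. Suppose that cohomology classes $\beta$ on $Q_d\times\Omega$ and $\beta'$ on $Q_{d-1}\times\Omega$ have the same pullback to $Z_{\Omega}$. Cap this pullback with the Borel-Moore class of $\xi$ on $Z_\Omega$, and push forward to $\Omega$ through $\pi$ and through $\rho$. Lemma \ref{hecke} and the projection formula give
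\begin{equation}\label{transfer}
\int_{[Q_d]^{\vir}}S(t)\,\beta=\epsilon\int_{[Q_{d-1}]^{\vir}}\beta'\qquad\text{in } H^{\star}_G[t]\otimes H^{\star}(\Omega).
\end{equation}
This includes $d=0$, where $Z$ is empty and the right side is zero.

On $Z\times C$, the map $\E\to\E'$ is an isomorphism away from the graph of $y$. Hence, on $Z_{\Omega}$, the sheaves $\E$ and $\E'$ have the same classes $a_i$. They also have the same classes $b_i^l$ whenever $\gamma_l$ is disjoint from $\Omega$.

Take for $\Omega$ a disc which misses all the circles. Then \eqref{transfer} applies with $\beta=\beta'=\alpha$. Multiplying by $(\epsilon q)^d$ and summing over $d$ gives \eqref{rel1}.

Next, take for $\Omega$ a thin annulus around $\gamma_k$, meeting no other circle except $\gamma_{k+g}$. On $Q_d\times\Omega$ we have $S=S_0+S_k\delta_k$. The determinant of $\E\to\E'$ cuts out the graph of $y$. So $c_1(\E^{\vee})-c_1(\E'^{\vee})$ is the pullback of the class of the diagonal of $C\times C$, whose component in $H^1\otimes H^1$ is
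$$\sum_{l=1}^g\left(\delta_{l+g}\otimes\delta_l-\delta_l\otimes\delta_{l+g}\right).$$
Thus $b_1^{k+g}(\E)=b_1^{k+g}(\E')-y^{\star}\delta_k$, and \eqref{transfer} gives
$$\int_{[Q_d]^{\vir}}(S_0+S_k\delta_k)\,b_1^{k+g}\,\alpha=\epsilon\int_{[Q_{d-1}]^{\vir}}(b_1^{k+g}-\delta_k)\,\alpha.$$
We compare the coefficients of $\delta_k$, remembering that it anticommutes with $b_1^{k+g}$, and obtain
$$\int_{[Q_d]^{\vir}}S_k\,b_1^{k+g}\,\alpha=\epsilon\int_{[Q_{d-1}]^{\vir}}\alpha.$$
Summing over $d$ as before gives \eqref{rel2}. \qed

\section{Proof of the Vafa-Intriligator formula}

Let $\mathbb K$ be the fraction field of $\Lambda$, and extend the bracket $\mathbb K$-linearly. For $P\in\mathbb K[a_1,\ldots,a_r]$, write $P|_I=R(x_I)$. Define
$$\phi_I=\prod_{l=1}^r\ \prod_{j\notin I}(z_l-x_j)\ \in\Lambda[a_1,\ldots,a_r].$$
Then $\phi_I|_I=\Delta_I$, while $\phi_I|_{I'}=0$ for $I'\neq I$. The first relation reduces every bracket to brackets containing one of the $\phi_I$.

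\begin{lemma}\label{interpolation}
For all $P\in\mathbb K[a_1,\ldots,a_r]$ and all $\alpha$,
$$\langle P\alpha\rangle=\sum_I\frac{P|_I}{\Delta_I}\,\langle\phi_I\,\alpha\rangle.$$
In particular, $\langle P\phi_I\,\alpha\rangle=P|_I\cdot\langle\phi_I\,\alpha\rangle$.
\end{lemma}

{\it Proof.} By \eqref{rel1}, the map $P\mapsto\langle P\alpha\rangle$ factors through the quotient $\mathcal R$ of $\mathbb K[a_1,\ldots,a_r]$ by the coefficients of $S_0(t)-q$. It suffices to show that $P=\sum_I (P|_I/\Delta_I)\,\phi_I$ in the localization of $\mathcal R$ at each maximal ideal. By \eqref{roots} and \eqref{components}, in such a local ring we have
$$A_0(t)B_0(t)=\prod_{j=1}^N(t-x_j),$$
where the $x_j$ are distinct scalars. Over the residue field, the roots of $A_0$ are $x_I$ for some $I$, and $B_0$ has the remaining roots. For $i\in I$, the element $B_0(x_i)$ is therefore a unit, so $A_0(x_i)=0$. Hence $A_0(t)=\prod_{i\in I}(t-x_i)$ in the local ring itself. Both sides of the required identity are then equal to $P|_I$. \qed

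\medskip

The second relation determines the brackets $\langle\phi_I\rangle$.

\begin{lemma}\label{divisibility}
We have $\langle\phi_I\rangle=\Delta_I^g$.
\end{lemma}

{\it Proof.} Fix $i\in I$ and put $\theta_k=A_k(x_i)\,b_1^{k+g}$ for $1\leq k\leq g$. By \eqref{Ak}, $\theta_k$ avoids every handle except the $k^{\text{th}}$. Since $B_0$ is the quotient in the division of $\chi$ by $A_0$, equation \eqref{roots} gives
$$A_0(x_i)|_I=0,\qquad B_0(x_i)|_I=\prod_{j\notin I}(x_i-x_j).$$
Let $\alpha$ avoid the $k^{\text{th}}$ handle. Set $t=x_i$ in the identity $A_kB_0+A_0B_k+S_k=0$, multiply by $b_1^{k+g}\phi_I\,\alpha$, and take the bracket. We evaluate the first two terms by Lemma \ref{interpolation}, and the third by \eqref{rel2}. The second term vanishes, and we are left with
\begin{equation}\label{handle}
\prod_{j\notin I}(x_i-x_j)\cdot\langle\phi_I\,\theta_k\,\alpha\rangle=-q\,\langle\phi_I\,\alpha\rangle.
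\end{equation}
Applying this with $\alpha=\theta_1\cdots\theta_{k-1}$ for $k=1,\ldots,g$, we find
$$\prod_{j\notin I}(x_i-x_j)^g\cdot\langle\phi_I\,\theta_1\cdots\theta_g\rangle=(-q)^g\,\langle\phi_I\rangle.$$
Both brackets lie in the polynomial ring $\Lambda$, and $i\in I$ was arbitrary. Since $q$ and the linear factors of $\Delta_I$ are pairwise coprime, $\Delta_I^g$ divides $\langle\phi_I\rangle$.

On the other hand, every term in the sum \eqref{bracket} defining $\langle\phi_I\rangle$ is homogeneous of degree
$$Nd+r(N-r)-e=gr(N-r)=\deg\Delta_I^g.$$
So $\langle\phi_I\rangle$ is a constant multiple of $\Delta_I^g$.

To find the constant, set $q=0$ in $\Lambda$. Only the term $d=0$ remains. Equation \eqref{roots} becomes $\chi(t)=\prod_j(t-x_j)$, which amounts to restricting from $G$ to the diagonal torus, acting on $V$ with weights $-x_j$. Let $V_I\subset V$ be the coordinate subspace indexed by $I$. On $Q_0=G(r,N)$, the class $\phi_I$ is the Euler class of $\E_p^{\vee}\otimes V/V_I$. The natural section of this bundle vanishes only at the point $V_I$, and does so transversally. So $\phi_I$ is the class of this point. By \eqref{degzero},
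$$\langle\phi_I\rangle\big|_{q=0}=c_{\mathrm{top}}\left(V_I^{\vee}\otimes V/V_I\right)^g=\Delta_I^g,$$
and the constant is $1$. \qed

\medskip

{\it Proof of Theorem \ref{eqvi}.} Take $\alpha=1$ in Lemma \ref{interpolation} and apply Lemma \ref{divisibility}. \qed

\medskip

{\it Proof of Theorem \ref{vi}.} In Theorem \ref{eqvi}, set $q=1$ and let $x_1,\ldots,x_N$ be the $N^{\text{th}}$ roots of unity. By \eqref{roots}, all the $c_j$ become zero, so the equivariant integrals become ordinary ones. Since $P$ has degree $e$, only the given $d$ contributes, and the left side is $\epsilon^d\int_{[Q_d]^{\vir}}P(a)$. On the right side, we use $\prod_{j\neq i}(x_i-x_j)=Nx_i^{N-1}=Nx_i^{-1}$. For $x_I=(\lambda_1,\ldots,\lambda_r)$, this gives
$$\Delta_I=\prod_{i=1}^r\frac{N\lambda_i^{-1}}{\prod_{l\neq i}(\lambda_i-\lambda_l)}=(-1)^{\binom r2}J(\lambda_1,\ldots,\lambda_r).$$
The total sign is $\epsilon^d(-1)^{(g-1)\binom r2}=u$. \qed

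\begin{remark}
A small example shows the divisibility at work. Let $r=1$, $N=2$, $g=2$ and $I=\{1\}$, so that $\phi_I=a_1-x_2$. Here $Q_1$ is the surface $\PP^1\times C$, while its expected dimension is $1$. Put $n=\int_{[Q_1]^{\vir}}a_1$. By \eqref{degzero}, the term $d=0$ of $\langle\phi_I\rangle$ is $c_1^2-4c_2$. Hence
$$\langle\phi_I\rangle=c_1^2-4c_2+nq=(x_1-x_2)^2+(n-4)\,q.$$
Divisibility by $x_1-x_2$ forces $n=4=N^g$.
\end{remark}

\section{Intersections with odd classes}

Equation \eqref{handle} also contains the formula of \cite[Proposition 2]{MO}.

\begin{proposition}
Let $1\leq k_1<\cdots<k_n\leq g$, and let $P$ be weighted homogeneous of degree $e-n$. Then
$$\int_{[Q_d]^{\vir}}P(a)\prod_{l=1}^n b_1^{k_l}b_1^{k_l+g}=\frac{u}{N^n}\sum_{\{\lambda_1,\ldots,\lambda_r\}}(\lambda_1+\cdots+\lambda_r)^n\,R(\lambda)\,J(\lambda)^{g-1}.$$
The integral vanishes when $n>d$.
\end{proposition}

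{\it Proof.} By \eqref{Ak}, the polynomial $A_k(t)$ has degree at most $r-1$, and its coefficient of $t^{r-1}$ is $-b_1^k$. Lagrange interpolation at the points $x_I$ gives
$$b_1^k=-\sum_{i\in I}\frac{A_k(x_i)}{\prod_{l\in I\setminus\{i\}}(x_i-x_l)}.$$
If $\alpha$ avoids the $k^{\text{th}}$ handle, then \eqref{handle} yields
$$\langle\phi_I\,b_1^kb_1^{k+g}\,\alpha\rangle=q\,w_I\,\langle\phi_I\,\alpha\rangle,\qquad w_I=\sum_{i\in I}\ \prod_{j\neq i}\frac{1}{x_i-x_j}.$$
Together with Lemmas \ref{interpolation} and \ref{divisibility}, this shows that
$$\Big\langle P(a)\prod_{l=1}^n b_1^{k_l}b_1^{k_l+g}\Big\rangle=q^n\sum_I w_I^n\,R(x_I)\,\Delta_I^{g-1}.$$
Specializing as in the proof of Theorem \ref{vi} turns $w_I$ into $(\lambda_1+\cdots+\lambda_r)/N$, and gives the formula.

Finally, the sum over $I$ is a symmetric rational function of the $x_j$ alone. It is a polynomial, because the left side lies in $\Lambda$, and so it belongs to $H^{\star}_G[q]$. The bracket is thus divisible by $q^n$ in $H^{\star}_G[q]$, and its terms with $d<n$ vanish. \qed

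\end{document}
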